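\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{On finite $q$-analogues of the block shuffle identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift all the block shuffle identities for multiple zeta values, including
the regularized ones, to exact identities among finite $q$-sums. This gives
finite and $q$-analogues of Hoffman's identity and of the cyclic insertion
formula. Conversely, we show that every linear relation that is stable under
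inserting $2$'s into each block comes from the block shuffle product, both for
the finite sums and for real multiple zeta values.
\end{abstract}
\maketitle

\section{Introduction}

The multiple zeta value (MZV) of an index $\bk=(k_1,\dots,k_r)$ with $k_r\ge2$ is
\[
\zeta(\bk)=\sum_{0<n_1<\cdots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
Hirose and Sato \cite{HS1} settled a conjecture of Hoffman by proving that
\begin{equation}\label{eq:HS}
\begin{split}
\zeta(\{2\}^{m-1},3,\{2\}^n,1,\{2\}^l)={}&\zeta(\{2\}^{l+m+n+1})
+\zeta(\{2\}^{l-1},3,\{2\}^{m-1},3,\{2\}^n)\\
&+\zeta(\{2\}^{m-1},3,\{2\}^{l-1},3,\{2\}^n)
\end{split}
\end{equation}
for $l,m\ge1$ and $n\ge0$. In \cite{HS2} they extended \eqref{eq:HS} to the
\emph{block shuffle identities}. These also contain the cyclic insertion
conjecture of \cite{BBBL} and its generalization by Charlton \cite{Ch}.
Seki \cite{Se} showed that a subfamily, which involves exactly one block of even
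length and contains \eqref{eq:HS}, holds already for the finite sums
$\zeta^\diamondsuit_N$ of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}.
This cannot be true of the whole family, since $\zeta(2,2)=3\zeta(1,3)$ fails for
$\zeta_2^\diamondsuit$. We show that the whole family does lift, and with an
extra parameter $q$, once the entry $1$ is given a second truncation.

Let $q$ be an indeterminate, and put $\hbar=(1-q)/2$ and
\[
[\alpha]=\frac{1-q^\alpha}{1-q},\qquad
\gamma(\alpha)=\hbar\,\frac{1+q^\alpha}{1-q^\alpha},\qquad
\varphi(\alpha)=\frac{q^\alpha}{[\alpha]^2}.
\]
Let $\gamma_1=\gamma$ and $\gamma_k=\varphi\gamma^{k-2}$ for $k\ge2$, so that
$\gamma_k(n)=n^{-k}$ at $q=1$. A \emph{signed index} is an index, empty or with
$k_r\ge2$, in which each entry $1$ is marked as $1_+$ or $1_-$. For $N\ge1$ we
set $\zeta_N(\emptyset)=1$ and
\begin{equation}\label{eq:def}
\zeta_N(\bk)=\sum_{J\subset\{i\,:\,k_i=1\}}\ \sum_{n_1,\dots,n_r}\
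\prod_{i\in J}\gamma(N_i-n_i)\prod_{i\notin J}\gamma_{k_i}(n_i).
\end{equation}
Here $0<n_i<N$, with $n_i\le n_{i+1}$ for $i\in J$ and $n_i<n_{i+1}$ otherwise,
and $N_i=N$ for $1_+$ and $N_i=1-N$ for $1_-$. If $q=1$ and all signs are $+$,
this is $\zeta_N^\diamondsuit(\bk)$. Related finite $q$-sums are used in \cite{HMW}.

Next we refine Charlton's block notation. Consider words in letters $x_{a,b}$
($a,b\ge0$), where $x_{a,b}$ has \emph{length} $a+b+1$ and \emph{degree} $a-b$.
Put $o=x_{0,0}$. The \emph{levels} of $w=x_{a_1,b_1}\cdots x_{a_d,b_d}$ are
$c_i=\sum_{j\le i}(a_j-b_j)$ for $0\le i\le d$. We call $w$ \emph{tame} if
$c_d=1$ and $|c_i|\le1$ for all $i$, and \emph{convergent} if it neither begins
nor ends with $o$.

To a tame word we attach a binary sequence made of $d$ alternating blocks. The
$i$-th block has length $a_i+b_i+1$, begins with $|c_{i-1}|$ and ends with
$|c_i|$. If $w$ is convergent, this sequence is
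$(0,1,\{0\}^{k_1-1},\dots,1,\{0\}^{k_r-1},1)$ for a unique index $\bk$. The
entries $k_j=1$ correspond to the junctions of blocks with $c_i=\pm1$, and we
mark each of them with the sign of $c_i$. We then put
\[
Z_N(w)=(-1)^r\zeta_N(\bk).
\]
For the remaining tame words, $Z_N$ is defined by \eqref{eq:reg} below.

Finally, define a bilinear product by $1\diamond u=u\diamond1=u$ and
\[
x_{a,b}u\diamond x_{a',b'}v=x_{a,b}(u\diamond x_{a',b'}v)
+x_{a',b'}(x_{a,b}u\diamond v)-\rho_{a+a',b+b'}(u\diamond v),
\]
where $\rho_{a,b}$ is the linear map with $\rho_{a,b}(1)=0$ and
\[
\rho_{a,b}(x_{a'',b''}w)=(x_{a+a''+1,\,b+b''+1}+\hbar^2x_{a+a'',\,b+b''})\,w .
\]
Setting $q=1$ and replacing $x_{a,b}$ by $x_{a+b+1}$ gives the block shuffle
product of \cite{HS2} on the \emph{unoriented} words in $x_1,x_2,\dots$.

\begin{thm}\label{thm:main}
Let $N\ge1$. If a linear combination of tame words lies in the $\Q(q)$-span of
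the products $u\diamond v$ of non-empty words, then $Z_N$ vanishes on it.
\end{thm}

Every block shuffle identity for real MZVs, convergent or not, is recovered from
this theorem by setting $q=1$ and letting $N\to\infty$ (Section \ref{sec:limit}).
We do not treat the motivic version, which is also proved in \cite{HS2}.
Letting $N\to\infty$ with $|q|<1$ gives identities among $q$-MZVs instead. For
example, let $\zeta_q(\bk)=\sum_{0<n_1<\cdots<n_r}\prod_iq^{(k_i-1)n_i}/[n_i]^{k_i}$
be the Bradley--Zhao $q$-MZV \cite{Br}.

\begin{cor}\label{cor:Hoffman}
For $l,m\ge1$, $n\ge0$ and $0<|q|<1$,
\begin{align*}
&\zeta_q(\{2\}^{m-1},3,\{2\}^n,1,\{2\}^l)
=\zeta_q(\{2\}^{l+m+n+1})+(1-q)\zeta_q(\{2\}^{l+m-1},3,\{2\}^n)\\
&\qquad+\zeta_q(\{2\}^{l-1},3,\{2\}^{m-1},3,\{2\}^n)
+\zeta_q(\{2\}^{m-1},3,\{2\}^{l-1},3,\{2\}^n).
\end{align*}
\end{cor}

Section \ref{sec:conseq} also contains finite $q$-analogues of both conjectures
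of \cite{BBBL}, and of the formula $\zeta(\{1,3\}^n)=2\pi^{4n}/(4n+2)!$.

Our second theorem classifies the identities that, like \eqref{eq:HS}, allow
any number of $2$'s to be inserted in each block. Fix $p\ge1$. A \emph{pattern}
$P$ is a word with $d$ letters, all of length at least $2$, together with an
ordered partition $(S_1,\dots,S_d)$ of $\{1,\dots,p\}$ into non-empty sets. For
$\bm\in\Z_{\ge0}^p$, write $m_S=\sum_{j\in S}m_j$. Let $P[\bm]$ be the word
obtained by increasing the length of the $i$-th letter by $2m_{S_i}$, without
changing its degree. We use the same notions for unoriented words. Such a word is
\emph{odd} if its binary sequence $(0,\varepsilon_1,\dots,\varepsilon_n,\varepsilon_{n+1})$
ends with $1$, and \emph{even} otherwise. For an odd word $w$, let $I(w)$ be the
shuffle regularized iterated integral of the forms $dt/(t-\varepsilon_i)$
($1\le i\le n$) from $0$ to $1$. It equals $(-1)^r\zeta(\bk)$ when $w$ is convergent.

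\begin{thm}\label{thm:converse}
Let $\sum_Pc_PP$ be a finite linear combination of patterns. Consider the condition
\begin{itemize}
\item[$(*)$] for every $\bm$, the element $\sum_Pc_PP[\bm]$ is a linear
combination of products $u\diamond v$ of non-empty words without letters of length one.
\end{itemize}
\begin{enumerate}
\item Suppose that the patterns are tame and $c_P\in\Q(q)$. Then
$\sum_Pc_PZ_N(P[\bm])=0$ for all $N$ and $\bm$ if and only if $(*)$ holds. The
same is true at $q=1$, with $c_P\in\Q$.
\item Suppose that the patterns are unoriented and odd, and $c_P\in\mathbb{R}$.
Then $\sum_Pc_PI(P[\bm])=0$ for all $\bm$ if and only if $(*)$ holds.
\end{enumerate}
\end{thm}

No transcendence conjecture is assumed in (2). For motivic MZVs with exactly one
block of even length, a maximality theorem was deduced in \cite{HS2} from Brown's theorem.

In Section \ref{sec:op} we express our sums by a $q$-difference operator, and in
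Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Section \ref{sec:conseq}
gives its consequences, and Section \ref{sec:converse} proves Theorem
\ref{thm:converse}. Our expression for $Z_N$ is a discrete counterpart of the
integral formula \cite[Theorem 5]{HS3}. Lemma \ref{lem:product} is a form of the
harmonic product for the sums in the two-one formula \cite{Zh,Ya}; see
\cite{Ke} for the algebra of the block shuffle product.

\section{The finite sums and a $q$-difference operator}\label{sec:op}

Fix $N\ge1$. Let $q^s$ and $q^t$ be indeterminates, and put $\delta=s+t$ and
$\nu=N+\delta$. We deform \eqref{eq:def}, keeping the same range of summation, to
\begin{gather*}
\zeta_N(\bk;s,t)=\sum_J\sum_{n_1,\dots,n_r}\omega(n_r)
\prod_{i\in J}\gamma(\nu_i-s-n_i)\prod_{i\notin J}\gamma_{k_i}(s+n_i),\\
\omega(n)=\prod_{j=1}^n\frac{q^t[N-j][j+s]}{[N-j+t][j+s+t]},
\end{gather*}
where $\nu_i=\nu$ for $1_+$ and $\nu_i=1-\nu$ for $1_-$. This rational function
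is regular at $s=t=0$, where it equals $\zeta_N(\bk)$. Put $\sigma=1/\gamma(s)$
and $\tau=1/\gamma(-t)$, that is,
\[
q^s=\frac{1-\hbar\sigma}{1+\hbar\sigma},\qquad q^{-t}=\frac{1-\hbar\tau}{1+\hbar\tau}.
\]
Every tame word is uniquely of the form $o^iwo^j$ with $w$ tame and convergent.
If $\bk$ is the signed index of $w$, we define
\begin{equation}\label{eq:reg}
\sum_{i,j\ge0}Z_N(o^iwo^j)\sigma^i\tau^j
=\frac{(1+q^s)(1+q^t)}{4}\,\Pi(s,t)\,(-1)^r\zeta_N(\bk;s,t),
\end{equation}
where $\Pi(s,t)=\prod_{j=1}^{N-1}[j+s][j+t]/([j][j+s+t])$. Since
$[s]=\sigma/(1+\hbar\sigma)$ and $[t]=-\tau/(1-\hbar\tau)$, all the values
$Z_N(o^iwo^j)$ are regular at $q=1$.

Let $F=\Q(q,q^s,q^t)$. For $\alpha\in\Z+\Z s+\Z t$ we consider formal series in
$z^\alpha F((z^{-1}))$, on which $T$ acts by $Tz^\alpha=q^\alpha z^\alpha$. If
$\alpha\notin\Z$, the operator $D=\hbar(1+T)(1-T)^{-1}$ is defined, and
$Dz^\alpha=\gamma(\alpha)z^\alpha$. Put
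\[
g=\frac{z+1}{z-1},\quad\lambda=z+z^{-1}-2,\quad
\lambda_\alpha=q^\alpha+q^{-\alpha}-2,\quad\Phi=\frac{4\hbar^2}{\lambda},\quad Cf=D(gf).
\]
Then $\varphi(\alpha)=4\hbar^2/\lambda_\alpha$ and $\hbar^2g^2=\Phi+\hbar^2$.
There is a unique series $Q_\alpha=z^\alpha(1+O(z^{-1}))$ such that
\begin{equation}\label{eq:Q}
\frac{TQ_\alpha}{Q_\alpha}=\frac{(qz-1)(q^\alpha z-1)}{(z-1)(qz-q^\alpha)},
\end{equation}
and its coefficients lie in $\Q(q)[q^{\pm\alpha}]$. By uniqueness,
\[
Q_0=1,\qquad Q_{\alpha+1}=(\lambda-\lambda_\alpha)Q_\alpha,\qquad Q_\alpha Q_{1-\alpha}=\lambda.
\]
We write $E_\mu$ for the operator $Q_\mu CQ_\mu^{-1}$.

\begin{lem}\label{lem:eigen}
For $\alpha\ne0$ we have
\begin{equation}\label{eq:eigen}
T\bigl((\gamma(\alpha)+\hbar g)Q_\alpha\bigr)=(\gamma(\alpha)-\hbar g)Q_\alpha.
\end{equation}
If $\alpha\notin\Z$ and $\alpha-\mu\notin\Z$, then
\[
CQ_\alpha=\gamma(\alpha)Q_\alpha,\qquad
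E_\mu(\lambda Q_\alpha)=\gamma(\alpha+1-\mu)Q_{\alpha+1}+\lambda_\alpha\gamma(\alpha)Q_\alpha.
\]
\end{lem}

\begin{proof}
Put $X=q^\alpha$ and $Y=q^\mu$. Equation \eqref{eq:eigen} follows from \eqref{eq:Q} and
\[
\gamma(\alpha)-\hbar g=\frac{2\hbar(Xz-1)}{(1-X)(z-1)},\qquad
\gamma(\alpha)+\hbar g=\frac{2\hbar(z-X)}{(1-X)(z-1)}.
\]
The equation $Cf=f'$ is equivalent to $T(f'+\hbar gf)=f'-\hbar gf$, so
$CQ_\alpha=\gamma(\alpha)Q_\alpha$. The last claim says that $C(\lambda R)=hR$, where
$R=Q_\alpha/Q_\mu$ and
$h=\gamma(\alpha+1-\mu)(\lambda-\lambda_\alpha)+\lambda_\alpha\gamma(\alpha)$.
It follows in the same way from
\begin{gather*}
h-\hbar g\lambda=\frac{2\hbar(Xz-1)(qz-Y)}{z(Y-qX)},\qquad
h+\hbar g\lambda=\frac{2\hbar(z-X)(Yz-q)}{z(Y-qX)},\\
\frac{TR}{R}=\frac{(Xz-1)(qz-Y)}{(qz-X)(Yz-1)}.\qedhere
\end{gather*}
\end{proof}

Now we set
\[
U=\Phi Q_\nu=\frac{4\hbar^2}{Q_{1-\nu}},\qquad V=\frac1{Q_\nu},\qquad
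\kappa=4\hbar^2\prod_{j=1}^{N-1}(-\lambda_{j+\delta}).
\]
They depend on $s$ and $t$ only through $\delta$, and $UV=\Phi$.

\begin{prop}\label{prop:sum}
Let $w=x_{a_1,b_1}\cdots x_{a_d,b_d}$ be tame and convergent, with signed index
$\bk$. Put $M_i=U^{a_i}V^{b_i}$ and write
\[
G=M_1CM_2C\cdots CM_d\,Q_{-t}=\sum_{n\in\Z}G_nQ_{s+n}.
\]
Then $G_n$ is regular at $s=t=0$ for $n\ge0$, and
$G_0=\kappa\,\Pi(s,t)(-1)^r\zeta_N(\bk;s,t)$.
\end{prop}

\begin{proof}
Let $W_0=1$, $W_1=V$ and $W_{-1}=U$. Then $W_c^{-1}CW_c$ equals $C$, $E_\nu$ and
$E_{1-\nu}$ for $c=0$, $1$ and $-1$ respectively. Moreover,
\[
W_{c_{i-1}}^{-1}M_iW_{c_i}=\Phi^{(a_i+b_i+|c_i|-|c_{i-1}|)/2},
\]
and this exponent is the number of adjacent pairs $(0,1)$ in the $i$-th block.
Thus, along the binary sequence of $w$, each pair $(0,1)$ contributes $\Phi$,
each pair $(0,0)$ contributes $C$, and each pair $(1,1)$ contributes $E_\nu$ or
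$E_{1-\nu}$. In other words,
\begin{equation}\label{eq:G}
G=\Phi\,O_1\cdots O_rH,\qquad H=Q_\nu Q_{-t},
\end{equation}
where $O_i=C^{k_i-2}\Phi$ if $k_i\ge2$, and $O_i=E_{\nu_i}$ if $k_i=1$.

Define $e_n\in F^\times Q_{s+n}$ for $n\in\Z$ by $e_0=Q_s$ and
$\lambda e_n=\lambda_{s+n}(e_n-e_{n+1})$. By this relation and Lemma \ref{lem:eigen},
\begin{align*}
\Phi(e_m-e_{m+1})&=\varphi(s+m)e_m,\\
E_\mu(e_m-e_{m+1})&=\gamma(s+m)e_m+\gamma(\mu-s-m-1)e_{m+1}
\end{align*}
for $\mu\in\{\nu,1-\nu\}$. We sum over all integers $m<n$. As $e_m\to0$ in the
$z^{-1}$-adic topology when $m\to-\infty$, we get
\begin{equation}\label{eq:matrix}
\begin{split}
-C^{k-2}\Phi e_n&=\sum_{m<n}\gamma_k(s+m)e_m\qquad(k\ge2),\\
-E_\mu e_n&=\sum_{m<n}\gamma(s+m)e_m+\sum_{m\le n}\gamma(\mu-s-m)e_m.
\end{split}
\end{equation}

Write $H=\sum_{n\le N}h_ne_n$ and $H_m=\sum_{n>m}h_n$. Comparing leading terms gives
$H_{N-1}=h_N=\prod_{j=0}^{N-1}(-\lambda_{s+j})$. By Lemma \ref{lem:eigen} we have
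$-E_\nu H=\gamma(t)H$, and the coefficient of $e_m$ in this equation is
\[
\gamma(s+m)H_m+\gamma(N+t-m)H_{m-1}=\gamma(t)(H_{m-1}-H_m).
\]
Hence, for $0<m<N$,
\[
\frac{H_m}{H_{m-1}}=\frac{\gamma(t)-\gamma(N+t-m)}{\gamma(t)+\gamma(s+m)}
=\frac{q^t[N-m][m+s]}{[N-m+t][m+s+t]}.
\]
So $H_m=H_0\omega(m)$ for $0\le m<N$, and $H_m=0$ for $m\ge N$. Taking $m=N-1$
and using $\lambda_\alpha=4\hbar^2q^{-\alpha}[\alpha]^2$, we find
\[
-\varphi(s)H_0=\kappa\,\Pi(s,t).
\]

By \eqref{eq:G} and \eqref{eq:matrix}, the coefficient of $e_n$ in $G$ for
$0\le n<N$ is $(-1)^{r+1}\varphi(s+n)H_0$ times the part of $\zeta_N(\bk;s,t)$
with $n_1>n$. (For $r=0$ this part is to be read as $\omega(n)$.) The coefficient
vanishes for $n\ge N$. The case $n=0$ gives $G_0$. For $n\ge1$, the only singular
factor of $e_n/Q_{s+n}=\prod_{j=0}^{n-1}(-\lambda_{s+j})^{-1}$ is
$\lambda_s^{-1}$, and it is cancelled by the factor $\lambda_s$ of $H_0$.
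\end{proof}

\section{A proof of the main theorem}\label{sec:proof}

We construct a linear form $\Lambda$ on all words that kills the products and
agrees with $Z_N$ on tame words. In this section $y=q^\delta$ is an independent
variable, and $\K=\Q(q,y)$. The series $U$ and $V$ lie in the ring
\[
\mathcal{R}=\K[L]((z^{-1}))[z^\delta,z^{-\delta}],
\]
and their coefficients are regular at $y=1$. Let $T$ be the automorphism of
$\mathcal R$ with $Tz=qz$, $Tz^\delta=yz^\delta$ and $TL=L+1$. Let $\CT$ denote
the coefficient of $z^0L^0$. The operator $1-T$ is bijective on
$\K[L]z^{n+e\delta}$ for $(n,e)\ne(0,0)$, and it maps $L\K[L]$ bijectively onto
$\K[L]$. We can therefore define $A(w)\in\mathcal R$, linearly in $w$, by $A(1)=1$ and
\[
(1-T)A(xw)=\hbar f_x\cdot(1+T)A(w),\qquad\CT A(xw)=0,
\]
where $f_x=gU^aV^b$ for $x=x_{a,b}$.

For $w=x_{a_1,b_1}\cdots x_{a_d,b_d}$, put
\[
e(w)=\sum_i(a_i-b_i),\qquad b(w)=\sum_ib_i,\qquad n(w)=(N-1)e(w)-b(w).
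\]
These quantities are additive under concatenation, and
\[
A(w)=z^{n(w)+e(w)\delta}\sum_{k\ge0}A_k(w)z^{-k},\qquad A_k(w)\in\K[L].
\]
We shall repeatedly use the following fact:
\begin{equation}\label{eq:order}
\text{if $e(w)\le0$ and $w$ is not a power of $o$, then $n(w)<0$.}
\end{equation}

\begin{lem}\label{lem:product}
For all words $u$ and $v$, we have $A(u\diamond v)=A(u)A(v)$.
\end{lem}

\begin{proof}
Put $B=\frac12(1+T)A$ and $B'=\frac1{2\hbar}(1-T)A$, so that $B'(1)=0$ and
$B'(xw)=f_xB(w)$. The identity for a pair $(u,v)$ implies
\[
B(u\diamond v)=B(u)B(v)+\hbar^2B'(u)B'(v),\qquad
B'(u\diamond v)=B(u)B'(v)+B'(u)B(v).
\]
Let $x=x_{a,b}$ and $x'=x_{a',b'}$. Since $\hbar^2g^2=UV+\hbar^2$, we have
$B'(\rho_{a+a',b+b'}(w))=\hbar^2f_xf_{x'}B'(w)$. By induction on the number of letters,
\begin{align*}
B'(xu\diamond x'v)
&=f_xB(u\diamond x'v)+f_{x'}B(xu\diamond v)-\hbar^2f_xf_{x'}B'(u\diamond v)\\
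&=B'(xu)B(x'v)+B(xu)B'(x'v).
\end{align*}
Thus $1-T$ kills $A(xu\diamond x'v)-A(xu)A(x'v)$, and it remains to check that
$\CT(A(xu)A(x'v))=0$. By \eqref{eq:order}, this is clear unless all the letters
are $o$. In that case both factors lie in $\K[L][[z^{-1}]]$, on which $\CT$ is
multiplicative.
\end{proof}

Writing $[z^\delta L^0]$ for coefficient extraction, we define
\begin{equation}\label{eq:Lambda}
\Lambda(w)=-\Res_{y=1}\frac{[z^\delta L^0]A(w)}{2\hbar\kappa}\,dy\in\Q(q).
\end{equation}
Note that $\kappa$ is regular and non-zero at $y=1$.

\begin{prop}\label{prop:vanish}
If $u$ and $v$ are non-empty words, then $[z^\delta L^0]A(u\diamond v)$ is regular
at $y=1$. In particular, $\Lambda(u\diamond v)=0$.
\end{prop}

\begin{proof}
We may assume that $e(uv)=1$. By Lemma \ref{lem:product}, the coefficient in question is
\[
\sum_{k+k'=n(uv)}A_k(u)A_{k'}(v)\big|_{L=0}.
\]
Inverting $1-T$ on $\K[L]z^{n+e\delta}$ creates a pole at $y=1$ only if $n=0$ and
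$e\ne0$. Hence $A_k(u)$ is regular unless $u=u'u''$ with $e(u'')\ne0$ and
$0\le n(u'')\le k$. In that case \eqref{eq:order} gives $e(u'')\ge1$, so that
$e(u'v)\le0$. On the other hand,
\[
n(u'v)=k+k'-n(u'')\ge k'\ge0.
\]
By \eqref{eq:order} again, $u'v$ is a power of $o$ and $k'=0$. Then
$A_{k'}(v)|_{L=0}=\CT A(v)=0$, and the term vanishes. The same argument applies
with $u$ and $v$ interchanged, so every term is regular.
\end{proof}

\begin{prop}\label{prop:agree}
The maps $\Lambda$ and $Z_N$ agree on tame words.
\end{prop}

\begin{proof}
We work in $\mathcal R[[\sigma,\tau]]$ and put
$z^{-t}=\sum_k\binom Lk(q^{-t}-1)^k$. Then $Tz^{-t}=q^{-t}z^{-t}$ and
$z^{-t}|_{L=0}=1$. The series
\[
\widehat A=\frac{1+\hbar\tau g}{1+\hbar\tau}\,Q_{-t}
\]
equals $1$ at $\tau=0$, and $\CT\widehat A=1$. By \eqref{eq:eigen},
\[
\tfrac12(1+T)\widehat A=\frac{Q_{-t}}{1+\hbar\tau},\qquad
(1-T)\widehat A=\tau\hbar g\,(1+T)\widehat A.
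\]
Hence $\widehat A=\sum_jA(o^j)\tau^j$.

Let $w$ be tame and convergent. Put $s'=\delta-t$, and let $G$ be the series of
Proposition \ref{prop:sum} with $s'$ in place of $s$. By \eqref{eq:order}, no
term in $\K[L]z^0$ occurs when the letters of $o^iw$ are successively prefixed to
$o^j$. So each step reads $B(xw')=D(f_xB(w'))$, and
\[
\sum_{i,j}B(o^iwo^j)\sigma^i\tau^j=\frac1{1+\hbar\tau}\sum_{i\ge0}\sigma^iC^{i+1}G.
\]
Since $A=2(1+T)^{-1}B$, Lemma \ref{lem:eigen} gives
\[
\sum_{i,j}[z^\delta L^0]A(o^iwo^j)\sigma^i\tau^j
=\frac{2}{(1+\hbar\tau)(1+q^{s'})}\sum_{n\ge0}
\frac{\gamma(s'+n)\,G_n\,[z^{s'}]Q_{s'+n}}{1-\sigma\gamma(s'+n)}.
\]
The sum on the right is finite. By Proposition \ref{prop:sum}, the terms with
$n\ge1$ are regular at $(y,\sigma,\tau)=(1,0,0)$, so they have no residue. The
term with $n=0$ equals
\[
-\frac{2\hbar q^t}{(1+\hbar\sigma)(1+\hbar\tau)}\cdot\frac{G_0}{y-q^{s+t}}
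=-2\hbar\,\frac{(1+q^s)(1+q^t)}4\cdot\frac{G_0}{y-q^{s+t}}.
\]
We expand in $\sigma,\tau$ and use
$(y-q^{s+t})^{-1}=\sum_k(q^{s+t}-1)^k(y-1)^{-k-1}$. This shows that taking the
residue in \eqref{eq:Lambda} amounts to evaluating $G_0/\kappa$ at $y=q^{s+t}$,
that is, at $s'=s$. By Proposition \ref{prop:sum}, the result is the right-hand
side of \eqref{eq:reg}.
\end{proof}

Propositions \ref{prop:vanish} and \ref{prop:agree} together prove Theorem \ref{thm:main}.

For convergent words, tame or not, $\Lambda$ has a simpler form. From now on,
$U$, $V$ and $\kappa$ are evaluated at $y=1$, and we write $f_x=\sum_mf_x[m]z^m$.

\begin{lem}\label{lem:CT}
Let $w=x^{(1)}\cdots x^{(d)}$ be a convergent word with $e(w)=1$. Then
\begin{equation}\label{eq:CT}
\Lambda(w)=\frac1\kappa\sum_{m_1+\cdots+m_d=0}\ \prod_{i=1}^df_{x^{(i)}}[m_i]
\prod_{i=2}^d\gamma(m_i+\cdots+m_d).
\end{equation}
Here the sum runs over the finitely many tuples with $m_i\le n(x^{(i)})$, and for
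these tuples $m_i+\cdots+m_d\neq0$ for $2\le i\le d$. Moreover, $\Lambda(w)$ is
regular at $q=1$.
\end{lem}

\begin{proof}
Write $w=w'w''$, where $w''$ starts at the $i$-th letter and $i\ge2$. By
\eqref{eq:order},
\begin{equation}\label{eq:cases}
n(w'')<0\quad\text{if }e(w'')\le0,\qquad n(w')<0\quad\text{if }e(w'')\ge1.
\end{equation}
As $-n(w')\le m_i+\cdots+m_d\le n(w'')$, this partial sum is non-zero. Therefore
$[z^\delta]B'(w)$ is regular at $y=1$, and its value there is the sum in
\eqref{eq:CT}. Since $[z^\delta]A(w)=2\hbar(1-y)^{-1}[z^\delta]B'(w)$, we obtain \eqref{eq:CT}.

Put $D1=0$. Then \eqref{eq:CT} says that
$\kappa\Lambda(w)=\CT(gM_1CM_2\cdots CM_d\,1)$, with $M_i=f_{x^{(i)}}/g$. For
$n\in\Z\setminus\{0\}$, equation \eqref{eq:eigen} shows that $\CT(gQ_n)=0$ and
that $CQ_n-\gamma(n)Q_n$ is a constant. This constant is zero for $n<0$. In the
first case of \eqref{eq:cases}, $C$ is applied only to $Q_n$ with $n<0$. In the
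second case, terms that are $O(1)$ do not contribute. So we may replace $C$ by the
operator $\overline C$ with $\overline CQ_0=0$ and $\overline CQ_n=\gamma(n)Q_n$ for $n\neq0$.
Then $\kappa\Lambda(w)$ is the coefficient of $Q_0$ in $M_1\overline C\cdots\overline CM_d\,1$.

Let $\mathcal O\subset\Q(q)$ be the local ring at $q=1$. The series
$\widetilde Q_n=(2\hbar)^{-2n}Q_n$ satisfy $\widetilde Q_0=1$ and
$\widetilde Q_{n+1}=(\Phi^{-1}-q^{-n}[n]^2)\widetilde Q_n$. Thus
$\widetilde Q_n\in\Phi^{-n}(1+\Phi\mathcal O[[\Phi]])$, and $\overline C$ preserves
$\mathcal O((\Phi))$. The series $(2\hbar)^{-2N}U$ and $(2\hbar)^{2N}V$ lie in
$\mathcal O((\Phi))$, and $\kappa\in(2\hbar)^{2N}\mathcal O^\times$. Since $e(w)=1$, we
conclude that $\Lambda(w)\in\mathcal O$.
\end{proof}

\section{Consequences of the main theorem}\label{sec:conseq}

\subsection{The classical limit}\label{sec:limit}
Let $\Gamma_1(s)=\exp\sum_{n\ge2}\zeta(n)(-s)^n/n$. For odd convergent unoriented
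words $w$, define $L_B$ by
\[
\sum_{i,j}L_B(x_1^iwx_1^j)\sigma^i\tau^j
=\Gamma_1(\sigma)^{-2}\Gamma_1(-\tau)^{-2}\sum_{i,j}I(x_1^iwx_1^j)\sigma^i\tau^j.
\]
The real form of \cite[Theorem 10]{HS2} states that $L_B(u\diamond v)=0$ whenever
$u$ is non-empty and even and $v$ is odd. We deduce this from Theorem \ref{thm:main}.

Lift $u$ to a word with levels in $\{0,-1\}$, and $v$ to a word with levels in
$\{0,1\}$. Each level of a word in the product is the sum of a level of $u$ and a
level of $v$. So all words in the product are tame, and Theorem \ref{thm:main} applies.

Put $q=1$, so that $\sigma=s$ and $\tau=-t$. Let $s,t$ be sufficiently small
complex numbers. Then $\omega(n)=O(n^{1/4})$ for $n\le N/2$, and
$\omega(n)=O(N^{1/4})$ for all $n<N$. In $\zeta_N(\bk;s,t)$, the sum over each
variable $n_i$ with $i<r$ is $O(\log N)$. It is $O(n_r/N)$ if $i\in J$ and
$n_r\le N/2$. Thus the terms with $n_r>N/2$ or $J\ne\emptyset$ contribute
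$O(N^{-3/4}\log^rN)$. By dominated convergence, uniformly in $s$ and $t$,
\[
\zeta_N(\bk;s,t)\longrightarrow\sum_{0<n_1<\cdots<n_r}\ \prod_{i=1}^r\frac1{(n_i+s)^{k_i}}
\prod_{j=1}^{n_r}\frac{j+s}{j+s+t}.
\]
Also, $\Pi(s,t)$ tends to $\Pi_\infty=\Gamma_1(s+t)/(\Gamma_1(s)\Gamma_1(t))$.

The series $\sum I(x_1^iwx_1^j)s^i(-t)^j$ is the iterated integral $I(w)$ with the
factor $t_1^s(1-t_n)^t$ inserted, where $t_1$ and $t_n$ are its first and last
variables. (For $r=0$ it is $\Pi_\infty^{-1}$.) By the beta integral, it equals
$(-1)^r\Pi_\infty^{-1}$ times the limit above. Hence \eqref{eq:reg} tends to
$\Gamma_1(s+t)^2$ times the generating series of $L_B$.

Finally, the proof of Theorem \ref{thm:main} remains valid if the integrand of
\eqref{eq:Lambda} is multiplied by $[\delta]^k$. This multiplies \eqref{eq:reg} by
$[s+t]^k$. So we may remove the factor $\Gamma_1(s+t)^2$, and $L_B(u\diamond v)=0$ follows.

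\subsection{Hoffman's identity}
Applying Theorem \ref{thm:main} to $x_{l,l}\diamond x_{m,m}x_{n+1,n}$ and to
$x_{l,l}\diamond x_{m+n+1,m+n}$, we get
\begin{align*}
\zeta_N(\{2\}^{m-1},3,\{2\}^n,1_+,\{2\}^l)
&=\zeta_N(\{2\}^{l+m+n+1})-\hbar^2\zeta_N(\{2\}^{l+m+n})\\
&\quad+\zeta_N(\{2\}^{l-1},3,\{2\}^{m-1},3,\{2\}^n)\\
&\quad+\zeta_N(\{2\}^{m-1},3,\{2\}^{l-1},3,\{2\}^n),\\
\zeta_N(\{2\}^{m+n},1_+,\{2\}^l)&=\zeta_N(\{2\}^{l-1},3,\{2\}^{m+n}).
\end{align*}
Let $0<|q|<1$ and $N\to\infty$. Then $\gamma$ is bounded on $\Z\setminus\{0\}$,
$\gamma_{k_r}(n)=O(|q|^n)$, and $\gamma(N_i-n)\to\pm\hbar$ for $1_\pm$. So we can
pass to the limit termwise. We have
\[
\gamma_3(n)=\frac{q^{2n}}{[n]^3}+\hbar\frac{q^n}{[n]^2},\qquad\gamma(n)+\hbar=\frac1{[n]}.
\]
In terms of $\zeta_q$, an entry $3$ therefore becomes $3$ plus $\hbar$ times the
entry $2$. An entry $1_+$ becomes $1$ plus $\hbar$ times its deletion. After this
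substitution, subtracting $\hbar$ times the second identity from the first gives
Corollary \ref{cor:Hoffman}.

\subsection{Cyclic insertion}
Let $w$ be a tame word with $d$ letters, none equal to $o$, and with levels in
$\{0,1\}$. The levels of a cyclic rotation $w'$ of $w$ lie in $\{-1,0,1\}$ or in
$\{0,1,2\}$. If $w'$ is not tame, then its reversal $\overline{w'}$ is tame, and
we put $Z_N(w')=(-1)^{d-1}Z_N(\overline{w'})$.

\begin{cor}\label{cor:cyclic}
Let $b=b(w)$. The sum of $Z_N(w')$ over the $d$ rotations of $w$ is $0$ if $d$ is
even. If $d=2n+1$, it equals
\[
(-1)^{b+n}\sum_{j=0}^n\binom nj(-\hbar^2)^j\zeta_N(\{2\}^{b+n-j}).
\]
In particular,
\[
\zeta_N(\{1_+,3\}^n)+2\sum_{j=1}^n\zeta_N(\{1_-,3\}^j,\{1_+,3\}^{n-j})
=\sum_{j=0}^n\binom nj(-\hbar^2)^j\zeta_N(\{2\}^{2n-j}).
\]
\end{cor}

\begin{proof}
Since $\gamma$ is odd, \eqref{eq:CT} gives $Z_N(w')=\Lambda(w')$ for every
rotation. Fix a tuple $(m_i)$ as in \eqref{eq:CT}, and put $y_i=q^{m_1+\cdots+m_i}$
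for $1\le i\le d$. The $y_i$ are distinct, by Lemma \ref{lem:CT} applied to the
rotations. The products of $\gamma$'s for the $d$ rotations add up to
\[
\hbar^{d-1}\sum_{i=1}^d\prod_{j\ne i}\frac{y_j+y_i}{y_j-y_i}=\hbar^{d-1}\,\frac{1-(-1)^d}2,
\]
by the residue theorem for $z^{-1}\prod_j(y_j+z)/(y_j-z)$. For $d=2n+1$ the cyclic
sum is thus $\kappa^{-1}\CT\bigl(g(UV+\hbar^2)^nU^{b+1}V^b\bigr)$. We expand the
power and use \eqref{eq:CT} for one-letter words. The last formula is the case
$w=(x_{1,0}x_{0,1})^nx_{1,0}$.
\end{proof}

The second conjecture of \cite{BBBL} lifts for any number of blocks, and it needs only $1_+$.

\begin{cor}
For $n\ge1$ and $a_0,\dots,a_n,b_1,\dots,b_n\ge0$, the sum
\[
\zeta_N(\{2\}^{a_0},1_+,\{2\}^{b_1},3,\{2\}^{a_1},\dots,1_+,\{2\}^{b_n},3,\{2\}^{a_n})
\]
vanishes after antisymmetrization in $a_0,\dots,a_n$.
\end{cor}

\begin{proof}
Put $u_i=x_{a_i+1,a_i}$ and $v_i=x_{b_i,b_i+1}$, and expand
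$u_0\diamond v_1u_1\cdots v_nu_n$. The two terms with $u_0$ inserted next to
$u_i$ have a sum symmetric in $a_0$ and $a_i$. Each term with merged letters is
also symmetric in $a_0$ and some $a_i$. So only $u_0v_1u_1\cdots v_nu_n$ survives
antisymmetrization, and Theorem \ref{thm:main} applies.
\end{proof}

If $q$ is a primitive $(2N-1)$-th root of unity, then $\gamma(N-n)=\gamma(1-N-n)$,
and no denominator in \eqref{eq:def} vanishes. So in this case the identities of
this section hold with the two kinds of $1$ identified.

\section{A proof of the converse}\label{sec:converse}

The following lemma is proved by the usual method of iterated residues. As
before, $\theta_S$ stands for $\sum_{j\in S}\theta_j$.

\begin{lem}\label{lem:indep}
Let $h(\theta)=1/\theta$, with constants $\beta_i$ in a field of characteristic
zero, or let $h(\theta)=\cot(\theta/2)$, with $\beta_i\in\mathbb R/2\pi\Z$. The functions
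\[
\prod_{i=2}^dh^{(k_i)}(\theta_{T_i}-\beta_i),
\]
indexed by chains $T_2\supsetneq\cdots\supsetneq T_d\ne\emptyset$ of sets of
variables ($d\ge1$), constants $\beta_i$ and integers $k_i\ge0$, are linearly independent.
\end{lem}

\begin{proof}
We use induction on the number of variables. A non-trivial relation must involve
a non-empty chain. Choose a minimal set $S$ occurring in it, a constant $\beta$
occurring with $S$, and the largest $k$ occurring with $(S,\beta)$. Multiply by
$(\theta_S-\beta)^{k+1}$ and restrict to $\theta_S=\beta$. Only the terms
containing $h^{(k)}(\theta_S-\beta)$ survive, and in each of them $S$ is the last
set of the chain. Their other factors become
$h^{(k_i)}(\theta_{T_i\setminus S}-(\beta_i-\beta))$. Distinct terms remain
distinct, so we obtain a non-trivial relation in fewer variables.
\end{proof}

We turn to Theorem \ref{thm:converse}. Condition $(*)$ implies the vanishing. For
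(1) this follows from Section \ref{sec:proof}, where Lemma \ref{lem:CT} allows us
to set $q=1$. For (2) it follows from Section \ref{sec:limit}.

Call a pattern \emph{reduced} if $1\in S_1$. Suppose that $P=uxv$, where the set
attached to the letter $x$ contains $1$ and $u$ is non-empty. Expand
$u\diamond xv$, attaching to each merged letter the union of the sets involved.
This operation commutes with $P\mapsto P[\bm]$. The result is $P$ plus patterns
that have fewer letters or have $x$ further to the left. By induction, every
combination of patterns is a combination of reduced patterns plus one satisfying
$(*)$. The reduced patterns that arise have degree one (respectively, are odd),
but they need not be tame. It therefore suffices to show that the functions
$(N,\bm)\mapsto\Lambda(P[\bm])$, respectively $\bm\mapsto I(P[\bm])$, are linearly
independent as $P$ runs over such reduced patterns. Put
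$T_i=S_i\cup\cdots\cup S_d$, so that $1\notin T_i$ for $i\ge2$.

\begin{proof}[Proof of (1)]
By Lemma \ref{lem:CT}, a relation over $\Q(q)$ can be rescaled so that it
specializes to a non-trivial relation at $q=1$. So let $q=1$, and suppose that
$\sum c_P\Lambda(P[\bm])=0$ with all $c_P\ne0$. Let $b$ be the least value of
$b(P)$, and choose $N-1=M:=b+m_1+\cdots+m_p$. Then $n(P[\bm])=b-b(P)$.

If $b(P)>b$, the sum \eqref{eq:CT} is empty. If $b(P)=b$, it has a single term,
and at $q=1$ we get
\[
\Lambda(P[\bm])=\frac{(-1)^M}{M!^2}\prod_{i=2}^d\frac1{e(P_i)M-b(P_i)-m_{T_i}},
\]
where $P_i$ is the suffix of $P$ starting at the $i$-th letter. The points
$(M,m_2,\dots,m_p)$ obtained in this way are Zariski dense. A pattern with
$b(P)=b$ is determined by the chain $(T_i)_{i\ge2}$ and the constants
$e(P_i)M-b(P_i)\in\Q(M)$. This contradicts Lemma \ref{lem:indep}.
\end{proof}

\begin{proof}[Proof of (2)]
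Let $x_{l_1}\cdots x_{l_d}$ be odd and convergent, with index $\bk$. Put
$\beta_i=0$ if its $i$-th block begins with $1$, and $\beta_i=\pi$ otherwise. Then
\begin{equation}\label{eq:int}
\zeta(\bk)=\frac1\pi\int_{\substack{\theta_1+\cdots+\theta_d=\pi\\ \theta_i>0}}
\prod_{i=1}^d\frac{\theta_i^{l_i-1}}{(l_i-1)!}
\prod_{i=2}^d\Bigl|\cot\frac{\theta_i+\cdots+\theta_d-\beta_i}2\Bigr|\,d\theta_2\cdots d\theta_d.
\end{equation}
This is \cite[Theorem 5]{HS3} written on the unit circle. We include a short proof.
Let $\mathsf J=\int_0^\theta$ and $p_n=4^n\binom{2n}n^{-1}\sin^{2n}(\theta/2)$.
From $p_n'=n\cot(\theta/2)p_n$ and $p_n''=n^2(p_{n-1}-p_n)$, we get on $(0,\pi)$
\[
\mathsf J\bigl(\cot\tfrac\theta2\,p_n\bigr)=\frac{p_n}n,\qquad
\mathsf J^2p_m=\sum_{n>m}\frac{p_n}{n^2},\qquad
\tan\tfrac\theta2\;\mathsf Jp_m=\sum_{n>m}\frac{p_n}n.
\]
Start with $p_0=1$ and read the binary sequence from the left. Apply
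$\mathsf J\cot\frac\theta2$ for each adjacent pair $(0,0)$,
$\mathsf J\tan\frac\theta2$ for each pair $(1,1)$, and $\mathsf J$ for the other
pairs. The result is $\mathsf J\sum_{0<n_1<\cdots<n_r}p_{n_r}\prod n_i^{-k_i}$.
All terms are positive and $\int_0^\pi p_n=\pi$, so evaluating at $\pi$ gives \eqref{eq:int}.

Now suppose that $\sum c_PI(P[\bm])=0$ for all $\bm$, with $P$ reduced. Let $K$
exceed the lengths of all the letters involved. For a pattern $P$ with lengths
$l_i$, put $\alpha_j=K-l_i$ if $j=\min S_i$, and $\alpha_j=K$ for the other $j$.
Define
\[
\partial_P=\prod_{j=1}^p\partial_j^{\alpha_j},\qquad
F_P=\prod_{i=2}^d\cot\frac{\theta_{T_i}-\beta_i}2,\qquad
\psi_{\bm}=\prod_{j=1}^p\frac{\theta_j^{2m_j+K-1}}{(2m_j+K-1)!},
\]
where $\partial_j=\partial/\partial\theta_j$. Let $\Sigma$ be the open simplex
$\theta_1+\cdots+\theta_p=\pi$, $\theta_j>0$. By \eqref{eq:int} and the beta
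integral, if all $m_j\ge2$ then
\[
\pi\,I(P[\bm])=\epsilon_P(-1)^{m_1+\cdots+m_p}\int_\Sigma F_P\,\partial_P\psi_{\bm},
\]
with a sign $\epsilon_P$ independent of $\bm$. Hence
\begin{equation}\label{eq:test}
\sum_P\epsilon_Pc_P\int_\Sigma F_P\,\partial_P\psi=0
\end{equation}
for $\psi=(\theta_1\cdots\theta_p)^{K+3}R(\theta_1^2,\dots,\theta_p^2)$ with $R$ any
polynomial. The function $(\theta_1\cdots\theta_p)^2F_P$ is bounded on $\Sigma$,
and polynomials are dense in $C^{Kp}([0,\pi^2]^p)$. So \eqref{eq:test} holds for
all $\psi\in C_c^\infty((0,\infty)^p)$.

Take $\psi=e^{\xi(\theta_1+\cdots+\theta_p)}\eta(\theta_2,\dots,\theta_p)$ near
$\Sigma$, where $\xi\in\mathbb R$ and $\eta$ is an arbitrary test function on
$\Sigma$. Since $F_P$ does not involve $\theta_1$, integration by parts gives
\[
\sum_P\epsilon_Pc_P\prod_{i=1}^d(\xi-D_2-\cdots-D_i)^{K|S_i|-l_i}\,F_P=0.
\]
Here $D_i$ differentiates the $i$-th factor of $F_P$ with respect to its argument
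$\theta_{T_i}$. By Lemma \ref{lem:indep}, the terms with a given ordered partition
and given $\beta_i$ cancel among themselves, as polynomials in $\xi,D_2,\dots,D_d$.
These polynomials are distinct monomials in the linearly independent forms
$\xi-D_2-\cdots-D_i$ ($1\le i\le d$). Hence all $c_P$ vanish, which completes the
proof of Theorem \ref{thm:converse}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBBL} J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst and P.~Lison\v{e}k,
Combinatorial aspects of multiple zeta values, Electron. J. Combin. 5 (1998), R38.
\bibitem{Br} D.~M. Bradley, Multiple $q$-zeta values, J. Algebra 283 (2005), 752--798.
\bibitem{Ch} S.~Charlton, The alternating block decomposition of iterated integrals,
and cyclic insertion on multiple zeta values, arXiv:1703.03784.
\bibitem{HMSW} M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, The $\Z$-module of
multiple zeta values is generated by ones for indices without ones, arXiv:2505.07221.
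\bibitem{HMW} M.~Hirose, T.~Maesaka and T.~Watanabe, A unified proof of conjectures
on the spaces of multiple $q$-zeta values, arXiv:2605.28584.
\bibitem{HS1} M.~Hirose and N.~Sato, On Hoffman's conjectural identity, arXiv:1704.06478.
\bibitem{HS2} M.~Hirose and N.~Sato, Block shuffle identities for multiple zeta values,
arXiv:2206.03458.
\bibitem{HS3} M.~Hirose and N.~Sato, Iterated beta integrals, arXiv:2603.25717.
\bibitem{Ke} A.~Keilthy, A generalisation of quasi-shuffle algebras and an application
to multiple zeta values, arXiv:2202.04739.
\bibitem{Se} S.~Seki, Diamond lift of Hirose--Sato's formula involving the Hoffman
basis, arXiv:2512.23668.
\bibitem{Ya} S.~Yamamoto, Interpolation of multiple zeta and zeta-star values,
J. Algebra 385 (2013), 102--114.
\bibitem{Zh} J.~Zhao, Identity families of multiple harmonic sums and multiple zeta
star values, J. Math. Soc. Japan 68 (2016), 1669--1694.
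\end{thebibliography}

\end{document}
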